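\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{bbm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\k}{{\mathbbm k}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Cohomology of pointed Hopf algebras]
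{Finite generation of cohomology for Jordan liftings and pointed Hopf algebras
of dimension $p^3$ via a power operation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the finite generation conjecture in characteristic $p$ for all
liftings of the Nichols algebra of Jordan type, for every odd $p$ and every
finite group, and for all pointed Hopf algebras of dimension $p^3$, for every
$p$. We also show that finite generation is preserved by central extensions,
and deduce it for all finite dimensional Hopf algebras that are both local and
connected. The proofs combine a $p$th power operation on cochains with the May
spectral sequence, and do not require a classification of these Hopf algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite dimensional Hopf algebra $H$ over a field $\k$ has \emph{finitely
generated cohomology}, or \emph{fgc}, if $\coh^*(H,\k)$ is a finitely generated
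algebra and $\coh^*(H,M)$ is a finitely generated module over it for every
finite dimensional $H$-module $M$. Etingof and Ostrik~\cite{EO} conjectured
that this always holds. It is known for cocommutative Hopf algebras by
Friedlander and Suslin~\cite{FS}, and in characteristic~$0$ for pointed Hopf
algebras with abelian group of grouplike elements~\cite{MPSW,AAPW}.

In characteristic $p>2$, Nguyen, Wang and Witherspoon~\cite{NWW1} proved that
the cohomology ring is finitely generated for the bosonization $R\#\k G$ of the
$p^2$-dimensional Nichols algebra $R$ of Jordan type over a cyclic group $G$,
and for its liftings when $p=|G|=3$. Their restriction to $p=3$ comes from the
classification of pointed Hopf algebras of dimension $p^3$ in~\cite{NW}, which
determines these liftings only in that case. The result on bosonizations has
since been extended. Building on work of Negron~\cite{Negron}, Andruskiewitsch
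and Natale~\cite{AN} proved fgc for quasi-split abelian extensions, which
include $R\#\k G$ for suitable $G$, and for their cocycle deformations.
Bosonizations of $R$ over cocommutative Hopf algebras are treated
in~\cite{AJ}. Erdmann, Solberg and Wang~\cite{ESW} described the cohomology of
many connected Hopf algebras of dimension $p^3$.

Our main result combines Theorems~\ref{thm:jordan}, \ref{thm:p3},
\ref{thm:central} and Corollary~\ref{cor:local}.

\begin{thmA}
Let $\k$ be an algebraically closed field of characteristic $p>0$. The
following Hopf algebras over $\k$ have finitely generated cohomology:
\begin{enumerate}
\item every lifting of $R\#\k G$, where $p>2$ and $R$ is the Nichols algebra of
Jordan type over an arbitrary finite group $G$;
\item every pointed Hopf algebra of dimension $p$, $p^2$ or $p^3$;
\item every finite dimensional Hopf algebra having a central Hopf subalgebra
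$Z$ such that the quotient by $Z^+$ has finitely generated cohomology;
\item every finite dimensional Hopf algebra that is local as an algebra and
connected as a coalgebra.
\end{enumerate}
\end{thmA}

Part (1) removes the restrictions on the prime and the group from the main
theorem of~\cite{NWW1}, and adds the statement for modules. Part (2) includes
$p=2$, and Hopf algebras that are not generated by grouplike and skew-primitive
elements. Part (3) is used to prove the other parts. It answers the question
on extensions raised in~\cite{AN} when the Hopf subalgebra is central.
Part (4) covers all finite dimensional Hopf algebras with a Hopf grading
$H=\bigoplus_{n\ge0}H(n)$ in which $H(0)=\k$ (with no sign rule), for which
Wilkerson~\cite{Wilkerson} treated the cocommutative case. We do not settle the
conjecture for pointed Hopf algebras of dimension $p^n$ with $n\geq4$, nor for
the liftings of the $16$-dimensional Nichols algebra that replaces $R$ in
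characteristic~$2$.

As in~\cite{NWW1}, the main task is to find permanent cocycles in a May
spectral sequence. It was observed in~\cite{NWW2} that $p$th powers supply them
if the spectral sequence is assumed to collapse. We use instead the strategy of
Wilkerson~\cite{Wilkerson}: follow the obstructions to lifting the successive
$p$th powers of a class by Kudo's transgression theorem, and show that they lie
in a noetherian module, so that they satisfy a relation. Wilkerson used
Steenrod operations, which require cocommutativity. The one operation that is
needed exists for every Hopf algebra, by work of F.~Cohen~\cite{Cohen} and the
solution of Deligne's conjecture~\cite{MS}; we construct it in
Section~\ref{sec:power}. In Section~\ref{sec:permanent} we apply it to central
extensions and to filtered Hopf algebras. The resulting criterion,
Theorem~\ref{thm:filtered}, involves only the relations of low degree. This is
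why, in Section~\ref{sec:fg}, we never need to know how the relations
$x^p=y^p=0$ are lifted.

\section{Settings}

Throughout, $\k$ is algebraically closed of characteristic $p>0$, and
$\ot=\ot_\k$. The augmentation ideal of an augmented algebra $A$ is
$A^+=\Ker\varepsilon$. We refer to~\cite{Mont} for Hopf algebras, and in
particular for the Nichols--Zoeller theorem that a finite dimensional Hopf
algebra is free over each Hopf subalgebra.

\subsection{Cohomology}\label{subsec:coh}

Let $C^*(A,M)$ be the complex of normalized cochains computing
$\coh^*(A,M)=\Ext^*_A(\k,M)$, and put $C^*(A)=C^*(A,\k)$. The cup product makes
$C^*(A,M)$ a right module over $C^*(A)$. If $H$ is a finite dimensional Hopf
algebra, then $\coh^*(H,\k)$ is graded commutative. Thus $H$ has fgc if and
only if $\coh^*(H,M)$ is a noetherian $\coh^*(H,\k)$-module for every finite
dimensional $M$.

Let $u$ be a central element of an augmented algebra $\wt U$, with
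$u\in\wt U^+$ and $u\notin u\wt U^+$. The extension
\begin{equation}\label{eqn:class}
0\longrightarrow \k u\longrightarrow \wt U/u\wt U^+\longrightarrow
\wt U/u\wt U\longrightarrow0
\end{equation}
defines a class $[u]\in\coh^2(\wt U/u\wt U,\k)$. For a truncated polynomial
ring $\Lambda=\k[z_1,\dots,z_r]/(z_1^{m_1},\dots,z_r^{m_r})$ with $m_i\geq2$,
omitting the $i$th relation gives a class $[z_i^{m_i}]$. We call these the
\emph{standard classes}. It is well known that $\coh^*(\Lambda,N)$ is finitely
generated over the polynomial ring they generate, for every finite dimensional
module $N$.

We will use the following form of the usual transfer argument.

\begin{lemma}\label{lem:transfer}
Let $K$ be a Hopf subalgebra of a finite dimensional Hopf algebra $H$, and
suppose that the augmentation $H\ot_K\k\to\k$ splits as a map of $H$-modules.
This holds if $K$ is normal and $H/K^+H$ is semisimple. If $K$ has fgc, then so
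does $H$.
\end{lemma}

\begin{proof}
Identify $\coh^*(K,M)$ with $\Ext^*_H(H\ot_K\k,M)$. Composition with a
splitting gives a map $\tr\colon\coh^*(K,M)\to\coh^*(H,M)$ such that
$\tr(\res(m)\beta)=m\tr(\beta)$ for $m\in\coh^*(H,M)$ and
$\beta\in\coh^*(K,\k)$, and $\tr(1)=1$. So every submodule $N$ of $\coh^*(H,M)$
equals $\tr(\res(N)\coh^*(K,\k))$. The ascending chain condition therefore
passes from $\coh^*(K,M)$ to $\coh^*(H,M)$.
\end{proof}

\subsection{Pointed Hopf algebras}

Let $H$ be a finite dimensional pointed Hopf algebra with group of grouplike
elements $G$. Its coradical filtration $\k G=H_0\subseteq H_1\subseteq\cdots$
has associated graded Hopf algebra $\gr H\cong R\#\k G$. Here the
\emph{diagram} $R=\bigoplus R(n)$ is a graded Hopf algebra in the category of
left Yetter--Drinfeld modules over $\k G$, and $H$ is called a \emph{lifting}
of $R\#\k G$. The subalgebra generated by $V=R(1)=\bigoplus_{g\in G}V_g$ is the
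Nichols algebra $\B(V)$, and the graded dual of $R$ is generated in degree one.
Put
\[
P_g(H)=\{a\in H\mid\Delta(a)=a\ot1+g\ot a\}.
\]
By the Taft--Wilson theorem, $P_g(H)/\k(1-g)\cong V_g$. The action of $G$ on $V$
is induced by conjugation.

\subsection{Our setting: Nichols algebras of rank at most two}
\label{subsec:setting}

First let $G$ be an abelian $p$-group and $\dim V=2$. Then $V$ has a basis
$x,y$, homogeneous of degrees $g_x,g_y\in G$, such that
\[
h\cdot x=x,\qquad h\cdot y=y+\eta(h)x\qquad(h\in G).
\]
Here $\eta\colon G\to\k$ is additive, and $\eta=0$ if $g_x\neq g_y$. Put
$\theta=\eta(g_x)$. If $p=2$ and $\theta\neq0$, then $\dim\B(V)=16$ by
\cite{CLW}. In all other cases
\begin{equation}\label{eqn:R}
\B(V)=\k\langle x,y\rangle\Big/
\Big(x^p,\ y^p,\ yx-xy+\frac{\theta}{2}x^2\Big),
\end{equation}
with basis $\{x^iy^j\mid0\le i,j<p\}$, where the term in $\theta$ is omitted if
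$\theta=0$. For $\theta=0$ the braiding is the flip, and for $\theta\neq0$ this
is \cite[Theorem~3.5]{CLW}. (The opposite sign in \cite{CLW,NWW1} reflects the
use of right modules in \cite{CLW}.) If $\dim V=1$, then $\B(V)=\k[x]/(x^p)$.

Now let $p>2$ and let $G$ be any finite group. We say that $\B(V)$ is of
\emph{Jordan type} over $G$ if $V=V_g$ for a central element $g$, and $V$ has a
basis with $g\cdot x=x$ and $g\cdot y=y+x$. As an algebra, $\B(V)$ is then
given by \eqref{eqn:R} with $\theta=1$.

\section{A power operation on cochains}\label{sec:power}

In this section $H$ is any finite dimensional Hopf algebra.

\subsection{The operad action}\label{subsec:operad}

We use two known results. McClure and Smith \cite[\S\S3--4]{MS} constructed a
chain operad $\E$, their $\mathcal S_2$, that is quasi-isomorphic to the chains
on the little $2$-cubes operad and acts on the normalized Hochschild cochains
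of any algebra. Each element of $\E$ acts by a linear combination of composites
of cup products and Gerstenhaber's compositions $\circ_i$, in which each
argument occurs once. We take $\E$ with coefficients in $\k$. By
Cohen~\cite{Cohen}, the homology of $\E$ is the operad of Gerstenhaber
algebras. In particular $\coh_0(\E(p))=\k$ is the trivial module, spanned by
the product, and $\coh_j(\E(p))$ is a direct sum of subspaces indexed by the
partitions of $\{1,\dots,p\}$ into $p-j$ blocks. The symmetric group permutes
these subspaces as it permutes the partitions.

As in~\cite{GS}, embed $C^*(H)$ in the Hochschild complex of $H$ by sending $f$
to
\[
a_1\ot\cdots\ot a_n\longmapsto
a_{1(1)}\cdots a_{n(1)}\,f(a_{1(2)},\dots,a_{n(2)}).
\]
This is a chain map preserving cup products. Its image is closed under
$\circ_i$: for $f'$ of degree $m$, the composition corresponds to
\[
(f\circ_if')(a_1,\dots)=
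f\big(\dots,a_{i-1},\;a_{i(1)}\cdots a_{l(1)}\,f'(a_{i(2)},\dots,a_{l(2)}),\;
a_{l+1},\dots\big),\qquad l=i+m-1 .
\]
Hence $\E$ acts on $C^*(H)$, naturally with respect to Hopf algebra maps.

A \emph{Hopf filtration} on $H$ will mean an exhaustive filtration
$F_0H\subseteq F_1H\subseteq\cdots$ of $H$ as an algebra and as a coalgebra.
Given one, let $F^wC^n(H,M)$ consist of the cochains that vanish on
$F_{i_1}H\ot\cdots\ot F_{i_n}H$ whenever $i_1+\dots+i_n<w$. This is a
decreasing filtration by subcomplexes, finite in each degree. The cup product
and the compositions above send $F^w\ot F^v$ into $F^{w+v}$. So $\E(p)$ sends
$F^{w_1}\ot\cdots\ot F^{w_p}$ into $F^{w_1+\dots+w_p}$.

\subsection{The construction}

The next proposition is Kudo's transgression theorem in the algebraic form
given by May~\cite{May}, for the top operation of Cohen~\cite{Cohen}. We give a
proof because we need the statement for cochains.

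\begin{prop}\label{prop:kudo}
For $n\geq1$ there are maps $\Phi\colon C^{2n}(H)\to C^{2np}(H)$, natural in
$H$ but not in general additive, with the following properties.
\begin{enumerate}
\item[(a)] If $df=0$, then $\Phi(f)=f^p$.
\item[(b)] If $H\to L$ is a surjection of Hopf algebras and $df\in C^*(L)$,
then $d\Phi(f)\in C^*(L)$.
\item[(c)] If $H$ has a Hopf filtration, $f\in F^w$ and $df\in F^v$ with $v>w$,
then $\Phi(f)\in f^p+F^{pw+1}$ and $d\Phi(f)\in F^{pv}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma$ be a $p$-cycle and $\Gamma=\langle\gamma\rangle$. Put
$\rho_j=\gamma-1$ for $j$ odd and $\rho_j=1+\gamma+\dots+\gamma^{p-1}$ for $j$
even. On a free $\k\Gamma$-module, $\Ker\rho_j=\ima\rho_{j+1}$.

We first find $e_j\in\E(p)_j$, for $0\le j\le p-1$, such that $e_0$ is the
$p$-fold cup product and $de_j=e_{j-1}\rho_j$ for $j\geq1$. The element $e_1$
exists because $\Gamma$ acts trivially on $\coh_0(\E(p))$. Suppose that
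$e_0,\dots,e_j$ have been found, with $1\le j\le p-2$. As $p$ is prime,
$\Gamma$ fixes no partition into $p-j$ blocks, so $\coh_j(\E(p))$ is free over
$\k\Gamma$. The element $e_j\rho_{j+1}$ is a cycle killed by $\rho_j$, so it is
homologous to $c\rho_{j+1}$ for some cycle $c$. After replacing $e_j$ by
$e_j-c$, it becomes a boundary, and we obtain $e_{j+1}$.

Next consider the complex with basis $X$ in degree $2n$ and $Y=dX$. Its $p$th
tensor power is $T^0\to T^1\to\dots\to T^p$, where $T^j$ is spanned by the
words containing $Y$ exactly $j$ times. For $0<j<p$ the module $T^j$ is free
over $\k\Gamma$. Put $t_0=X^{\ot p}$, so that $\rho_0t_0=0$. Inductively choose
$t_j\in T^j$, for $1\le j\le p-1$, with
\[
\rho_jt_j=(-1)^jdt_{j-1}.
\]
This is possible because $\rho_{j-1}dt_{j-1}=d(\rho_{j-1}t_{j-1})=0$. In
$\E(p)\ot_{\k\Gamma}T$ the boundary telescopes:
\[
d\Big(\sum_{j=0}^{p-1}e_j\ot t_j\Big)=\pm\, e_{p-1}\ot dt_{p-1}
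\ \in\ \k\,e_{p-1}\ot Y^{\ot p}.
\]
Define $\Phi(f)$ by substituting $f$ for $X$ and $df$ for $Y$ in
$\sum e_j\ot t_j$, and applying the action of $\E(p)$. Then $\Phi(f)$ is $f^p$
plus terms in which at least one of the $p$ arguments is $df$, and $d\Phi(f)$
is a scalar multiple of $e_{p-1}(df,\dots,df)$. All three properties now follow
from Section~\ref{subsec:operad}.
\end{proof}

\section{Permanent cocycles}\label{sec:permanent}

\subsection{Central extensions}

\begin{thm}\label{thm:central}
Let $Z$ be a central Hopf subalgebra of a finite dimensional Hopf algebra $H$.
If $L=H/Z^+H$ has fgc, then so does $H$.
\end{thm}

\begin{proof}
The algebra $Z$ is a product of local algebras, and the factor supporting
$\varepsilon$ is a truncated polynomial ring \cite[\S14.4]{Waterhouse}. Let
$\chi_1,\dots,\chi_r\in\coh^2(Z,\k)$ be its standard classes. We first show
that a power of each $\chi=\chi_i$ is restricted from $H$.

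Represent $\chi$ by a commutative extension $0\to\k u\to\wt Z\to Z\to0$ with
$\wt Z^+u=0$. Choose a basis of $H$ over $Z$ containing $1$. Lifting the
structure constants gives a free $\wt Z$-module $\wt H$ with a unital
$\wt Z$-bilinear product, possibly not associative, such that
$\wt H/u\wt H=H$. We have $u\wt H\cong L$; let $\varepsilon'\colon u\wt H\to\k$
correspond to the counit. Choose a linear section $t\colon H\to\wt H$ with
$t(1)=1$ and $t(Z)\subseteq\wt Z$, and put
\[
f(a,b)=\varepsilon'\big(t(a)t(b)-t(ab)\big).
\]
Then $f\in C^2(H)$ restricts to a cocycle on $Z$ representing $\chi$, and
\[
df(a,b,c)=\varepsilon'\big(t(a)(t(b)t(c))-(t(a)t(b))t(c)\big).
\]
The associator is $\wt Z$-trilinear with values in $u\wt H$, so it factors
through $L^{\ot3}$. Thus $df\in C^3(L)$.

By Proposition~\ref{prop:kudo}(b), all the cocycles $d\Phi^j(f)$ lie in
$C^*(L)$. Since $\coh^*(L,\k)$ is noetherian, for some $k$ there is a relation
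\[
d\Phi^k(f)=\sum_{j<k}b_j\,d\Phi^j(f)+db ,
\]
where $b\in C^{2p^k}(L)$ and each $b_j\in C^{2(p^k-p^j)}(L)$ is a cocycle. So
$\Phi^k(f)-\sum b_j\Phi^j(f)-b$ is a cocycle on $H$. Cochains of positive
degree on $L$ restrict to zero on $Z$. By naturality and
Proposition~\ref{prop:kudo}(a), this cocycle restricts to $\chi^{p^k}$.

We have found classes $\zeta_i\in\coh^*(H,\k)$ of even degree restricting to
powers of the $\chi_i$. Let $S$ be the subalgebra generated by these and the
even classes inflated from $L$. It is a finitely generated commutative algebra.
Let $M$ be a finite dimensional $H$-module. In the bounded derived category of
$H$, put $X_0=M$ and let $X_i$ be the cone of $X_{i-1}\ot\zeta_i$. There are
long exact sequences
\[
\cdots\longrightarrow\coh^*(H,X_{i-1})\xrightarrow{\ \zeta_i\ }
\coh^*(H,X_{i-1})\longrightarrow\coh^*(H,X_i)\longrightarrow\cdots,
\]
and similar ones for $Z$. The latter show that $\coh^*(Z,X_r)$ is finitely
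generated over $\k[\zeta_1,\dots,\zeta_r]$ and killed by a power of each
$\zeta_i$. So it is finite dimensional. It is the cohomology of the complex of
$L$-modules $X=\RHom_H(L,X_r)$. As $L$ has fgc, the module
$\coh^*(H,X_r)\cong\coh^*(L,X)$ is finitely generated over $S$. Now
$\coh^*(H,X_{i-1})/\coh^*(H,X_{i-1})\zeta_i$ embeds in $\coh^*(H,X_i)$. By the
graded Nakayama lemma and descending induction on $i$, we conclude that
$\coh^*(H,M)$ is finitely generated over $S$.
\end{proof}

\begin{cor}\label{cor:local}
Let $H\neq\k$ be a finite dimensional Hopf algebra that is local and connected.
Then $H$ contains a nonzero central primitive element, and $H$ has fgc.
\end{cor}

\begin{proof}
Both $H$ and $H^*$ are local. A simple module for the Drinfeld double $D(H)$
has a nonzero $H$-invariant vector, so it is a quotient of $D(H)\ot_H\k$. This
module is free of rank one over the local algebra $H^*$, so it has a unique
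maximal submodule. Hence $\k$ is the only simple $D(H)$-module, that is, the
only simple Yetter--Drinfeld module over $H$.

Regard $H$ as a Yetter--Drinfeld module by the adjoint action and the
coproduct. The quotient $H/\k1$ has a trivial submodule, spanned by the image
of some $z\in H^+$. Thus
\[
\Delta(z)-1\ot z\in H\ot1,\qquad
h_{(1)}zS(h_{(2)})-\varepsilon(h)z\in\k1\quad(h\in H).
\]
Applying $1\ot\varepsilon$ to the first and $\varepsilon$ to the second, we see
that $z$ is primitive and central. The quotient of $H$ by the central Hopf
subalgebra $\k[z]$ is again local and connected. Now use
Theorem~\ref{thm:central} and induction on the dimension.
\end{proof}

\subsection{Filtered Hopf algebras}

Let $H$ be a finite dimensional Hopf algebra with a Hopf filtration, and put
$A=\gr H$ and $B=F_0H$. The grading of $A$ gives a second grading on its
cohomology, which we call the \emph{weight}. We have
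$\coh^{n,w}(A,\k)=\coh^n(F^wC^*(H)/F^{w+1}C^*(H))$ and
$\coh^{n,0}(A,\k)=\coh^n(B,\k)$. The \emph{leading class} of a cocycle in
$F^wC^n(H)$ is its image in $\coh^{n,w}(A,\k)$. The leading classes are the
permanent cocycles of the May spectral sequence.

\begin{definition}
Let $s\geq1$. A class $\xi\in\coh^2(B,\k)$ \emph{extends below weight $s$} if
there is a map $U\to H$ of filtered augmented algebras, bijective on $F_i$ for
all $i<s$, such that $\xi$ is the restriction to $F_0U=B$ of a class in
$\coh^2(U,\k)$.
\end{definition}

\begin{thm}\label{thm:filtered}
Fix $s\geq1$. Let $\xi_1,\dots,\xi_r\in\coh^*(A,\k)$ be classes, each of one of
the following types:
\begin{enumerate}
\item[(a)] a class in $\coh^{2m,sm}(A,\k)$ for some $m\geq1$;
\item[(b)] a class in $\coh^{2,0}(A,\k)$ that extends below weight $s$.
\end{enumerate}
Suppose that $\coh^*(A,N)$ is finitely generated over $\k[\xi_1,\dots,\xi_r]$
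for all finite dimensional $A$-modules $N$. Then some power of each $\xi_i$ is
the leading class of a cocycle on $H$. For any choice of such cocycles, and any
finite dimensional $H$-module $M$, the module $\coh^*(H,M)$ is finitely
generated over the algebra their classes generate. In particular $H$ has fgc.
\end{thm}

\begin{proof}
Write $C^*=C^*(H)$. Call $2w-sn$ the \emph{excess} of $\coh^{n,w}(A,\k)$.
Classes of type (a) have excess $0$, and those of type (b) have negative
excess. By finite generation, the excess of the nonzero components is bounded
above by a constant $c$. Moreover, the sum of the components of any fixed
excess is finitely generated over the algebra generated by the $\xi_i$ of
type~(a).
\smallskip

\noindent\textbf{Type (a).} Represent the class by $f\in F^{sm}C^{2m}$ with
$df\in F^{sm+1}$. For $q=p^k$, Proposition~\ref{prop:kudo}(c) gives
\[
\Phi^k(f)\in f^q+F^{qsm+1},\qquad d\Phi^k(f)\in F^{q(sm+1)}C^{2mq+1}.
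\]
In degree $2mq+1$ and weight at least $q(sm+1)$, the excess is at least $2q-s$.
If $2q-s>c$, it follows that $\coh^{2mq+1}(F^{q(sm+1)}C^*)=0$. Then
$d\Phi^k(f)=db$ with $b\in F^{q(sm+1)}$, and $\Phi^k(f)-b$ is a cocycle whose
leading class is the $q$th power of the given class.
\smallskip

\noindent\textbf{A noetherian module.} Let $S$ be the subalgebra of $C^*$
generated by the cocycles just found. Its component of degree $2n$ lies in
$F^{sn}$, so $S$ acts by left multiplication on
\[
N_e=\bigoplus_{n\geq0}\coh^{2n+1}(F^{sn+e}C^*)\qquad(e\geq0).
\]
There are exact sequences of $S$-modules
\[
N_{e+1}\longrightarrow N_e\longrightarrow
\bigoplus_{n\geq0}\coh^{2n+1,\,sn+e}(A,\k).
\]
The last term has constant excess $2e-s$. On it $S$ acts through a commutative
algebra generated by powers of the classes of type (a), so it is a noetherian
$S$-module. Since $N_e=0$ when $2e-s>c$, the $S$-module $N_0$ is noetherian.
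\smallskip

\noindent\textbf{Type (b).} Let $\xi$ be the class, and let
$\varphi\in C^2(U)$ be a cocycle extending it as in the definition. Choose a
linear map $t\colon H\to U$ that is inverse to $U\to H$ on $F_{s-1}H$, and put
$f=\varphi\circ(t\ot t)$. We have $t(ab)=t(a)t(b)$ for $a\in F_iH$ and
$b\in F_jH$ with $i+j<s$. Therefore $df\in F^sC^3$, and $f$ represents $\xi$
modulo $F^1$. By Proposition~\ref{prop:kudo}(c),
\[
\Phi^j(f)\in f^{p^j}+F^1,\qquad d\Phi^j(f)\in F^{sp^j}C^{2p^j+1}.
\]
So the cocycles $d\Phi^j(f)$ define elements of $N_0$. As $N_0$ is noetherian,
for some $k$ we have
\[
d\Phi^k(f)=\sum_{j<k}b_j\,d\Phi^j(f)+db ,
\]
with $b_j\in S$ of degree $2(p^k-p^j)$ and $b\in F^{sp^k}C^{2p^k}$. Since $b$
and the $b_j$ lie in $F^1$, the cocycle $\Phi^k(f)-\sum b_j\Phi^j(f)-b$ has
leading class $\xi^{p^k}$.
\smallskip

Finally, the associated graded complex of $C^*(H,M)$ is $C^*(A,M_0)$, where
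$M_0$ is $M$ with $A$ acting through $A\to B$. Hence $\gr\coh^*(H,M)$ is a
subquotient of $\coh^*(A,M_0)$, as a module over the algebra generated by the
leading classes of the chosen cocycles. It is therefore finitely generated. The
filtration is finite in each degree, so generators lift to generators of
$\coh^*(H,M)$.
\end{proof}

\section{Finite generation of some cohomology rings}\label{sec:fg}

In every application of Theorem~\ref{thm:filtered} we take $s=p$.

\subsection{Cohomology of liftings over abelian $p$-groups}

\begin{prop}\label{prop:abelian}
Let $G$ be an abelian $p$-group, and let $R=\B(V)$ be either $\k[x]/(x^p)$ or
the algebra \eqref{eqn:R}, as in Section~\ref{subsec:setting}. Then every
lifting $H$ of $A=R\#\k G$ has fgc.
\end{prop}

\begin{proof}
We write the proof for $\dim V=2$. For $\dim V=1$, omit $y$ and the quadratic
relation. A decomposition of $G$ into cyclic factors presents $\k G$ as a
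truncated polynomial ring; let $\xi_1,\dots,\xi_l$ be its standard classes.
\smallskip

\noindent\textbf{Step 1: the bosonization.} We claim that $\coh^*(A,\k)$ is
finitely generated over the algebra generated by the $\xi_i$ and finitely many
classes in the spaces $\coh^{2m,pm}(A,\k)$, where $x$ and $y$ have weight one.
This is clear if $\dim V=1$, since then $A$ is a truncated polynomial ring.

If $\dim V=2$, filter $A$ by the degree in $y$. This is a Hopf filtration with
$F_0A=B=\k[x]/(x^p)\ot\k G$, and its associated graded algebra is the truncated
polynomial ring $B\ot\k[y]/(y^p)$. Consider the standard classes of this ring.
The class $[y^p]$ is of type (a). The $\xi_i$ are of type (b), since they are
inflated along $A\to\k G$. For $[x^p]$, form the Ore extension
\[
\wt U=(\k[x]\ot\k G)[y;\delta],\qquad
\delta(x)=-\frac\theta2x^2,\quad\delta(h)=-\eta(h)xh\quad(h\in G).
\]
The element $x^p$ is central and regular in $\wt U$, and the map
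$\wt U/(x^p)\to A$ is bijective in $y$-degrees less than $p$. By
\eqref{eqn:class}, the class $[x^p]$ is of type (b).

Theorem~\ref{thm:filtered} gives cocycles on $A$ with leading classes
$[x^p]^m$ and $[y^p]^{m'}$ for some $m,m'$. The filtration is compatible with
the grading of $A$ by total degree in $x$ and $y$. So we may replace these
cocycles by their homogeneous components of total degrees $pm$ and $pm'$. For
the $\xi_i$ we choose the inflated cocycles. The claim now follows from the
second assertion of Theorem~\ref{thm:filtered}.

Since $A$ is local, the same finiteness holds for $\coh^*(A,N)$ for all finite
dimensional $N$. To apply Theorem~\ref{thm:filtered} to the coradical
filtration of $H$, it remains to show that each $\xi_i$ extends below
weight~$p$.
\smallskip

\noindent\textbf{Step 2: enlarging the group.} Let $\wt G$ be obtained by
multiplying the order of the $i$th cyclic factor of $G$ by $p$, and let $c$
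generate the kernel of $\wt G\to G$. Then $\xi_i$ is a nonzero multiple of the
class $[c-1]$.

Lift $x$ and $y$ to elements of $P_{g_x}(H)$ and $P_{g_y}(H)$. There are
functions $a,b\colon G\to\k$ such that
\begin{equation}\label{eqn:conj}
hxh^{-1}=x+a(h)(1-g_x),\qquad hyh^{-1}=y+\eta(h)x+b(h)(1-g_y).
\end{equation}
Choose preimages $\tilde g_x,\tilde g_y\in\wt G$ of $g_x,g_y$ such that each of
the equations
\[
g_x=1,\qquad g_y=1,\qquad g_x=g_y,\qquad\text{and, if $p>2$,}\quad g_xg_y=1
\]
that holds in $G$ also holds for the preimages. This is possible, because for
odd $p$ any two of these equations force $g_x=g_y=1$.

Let $T$ be generated by $\k\wt G$, $x$ and $y$, subject to \eqref{eqn:conj} for
$h\in\wt G$, with $\tilde g_x,\tilde g_y$ in place of $g_x,g_y$ and with
$a,b,\eta$ pulled back to $\wt G$. These formulas define a representation of
$\wt G$ on the span of $1-\tilde g_x$, $1-\tilde g_y$, $x$, $y$, because this
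span is identified with the corresponding subspace of $H$. By the diamond
lemma~\cite{Bergman}, $T$ has as a basis the products $wh$, where $w$ is a word
in $x,y$ and $h\in\wt G$. It is a Hopf algebra with $x\in P_{\tilde g_x}(T)$
and $y\in P_{\tilde g_y}(T)$, it is filtered by word length, and it maps
onto~$H$. If $p=2$ or $\dim V=1$, put $\wt U=T$ and go to Step~4.
\smallskip

\noindent\textbf{Step 3: the quadratic relation.} Let $p>2$ and
$\tilde g=\tilde g_x\tilde g_y$. For $v\in T$ put
$\partial v=\Delta(v)-v\ot1-\tilde g\ot v$. Then
\begin{align*}
\partial x&=(1-\tilde g_y)\tilde g_x\ot x,\qquad\qquad
\partial y=(1-\tilde g_x)\tilde g_y\ot y,\\
\partial(yx-xy)&=-\big(\theta x+b(g_x)(1-\tilde g_y)\big)\tilde g_x\ot x
+a(g_y)(1-\tilde g_x)\tilde g_y\ot y .
\end{align*}
If $\theta\ne0$, then $\tilde g_x=\tilde g_y$ and
$\partial(x^2)=\big(2x+a(g_x)(1-\tilde g_y)\big)\tilde g_x\ot x$. Hence
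\[
r_0=yx-xy+\frac\theta2x^2+\Big(b(g_x)-\frac\theta2a(g_x)\Big)x-a(g_y)y
\]
lies in $P_{\tilde g}(T)$. Its image in $H$ lies in $P_{g_xg_y}(H)$, so it
equals $\tau(1-g_xg_y)+\nu_1x+\nu_2y$ for some scalars, with $\nu_1=0$ unless
$g_y=1$ and $\nu_2=0$ unless $g_x=1$. By the choice of preimages,
\[
r=r_0-\tau(1-\tilde g)-\nu_1x-\nu_2y
\]
also lies in $P_{\tilde g}(T)$, and it maps to zero in $H$.

We claim that $r$ commutes with every $h\in\wt G$. The quadratic part of $r$ is
invariant under $y\mapsto y+\eta(h)x$. So $hrh^{-1}-r$ is an element of
$P_{\tilde g}(T)$ of word length at most one, and is therefore a linear
combination of $1-\tilde g$, $x$ and $y$. It maps to zero in $H$, so it is a
multiple of $1-\tilde g$, and this multiple vanishes unless $g_xg_y=1$. In that
case $\tilde g=1$. This proves the claim.

Put $\wt U=T/(r)$, and use $r$ to rewrite $yx$. The only new ambiguities in the
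diamond lemma are the words $hyx$, and they are resolved by $hr=rh$. Thus
$\wt U$ has basis $\{x^iy^jh\mid i,j\geq0,\ h\in\wt G\}$.
\smallskip

\noindent\textbf{Step 4: conclusion.} In all cases $c$ is central in $\wt U$,
and $\wt U$ is free over $\k\langle c\rangle$. Comparing bases, we see that
$U=\wt U/(c-1)\to H$ is bijective on $F_j$ for $j<p$. The class
$[c-1]\in\coh^2(U,\k)$ restricts to $[c-1]\in\coh^2(\k G,\k)$. So $\xi_i$
extends below weight $p$.
\end{proof}

\subsection{Cohomology of liftings of the Nichols algebra of Jordan type}

\begin{thm}\label{thm:jordan}
Let $p>2$ and let $R$ be the Nichols algebra of Jordan type over a finite
group~$G$. Then every lifting $H$ of $R\#\k G$ has fgc.
\end{thm}

\begin{proof}
We use induction on $|G|$. Let $V=V_g$ and $W=P_g(H)$. The space $W$ has basis
$1-g,x,y$, it is stable under conjugation by $G$, and $H$ is generated by $G$
and $W$.

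Let $P$ be a Sylow $p$-subgroup of $G$ and let $G'=P\langle g\rangle$. The Hopf
subalgebra $K$ generated by $G'$ and $W$ has coradical $\k G'$ and is a lifting
of $R\#\k G'$. So $H\ot_K\k$ has basis $\{h\ot1\mid h\in G/G'\}$. Each $w\in W$
acts on it as zero, since $wh=h(h^{-1}wh)$ and $W\subseteq K^+$. As $[G:G']$ is
prime to $p$, the sum of the basis vectors splits the augmentation. By
Lemma~\ref{lem:transfer} we may assume that $G=G'$. Then
$G=P\times\langle g'\rangle$ is nilpotent, where $g'$ is the $p'$-part of $g$.

Suppose that $G$ does not act faithfully on $W$. The kernel of the action then
contains a central element $c\neq1$ of $G$, and $c$ is central in $H$. Give
$L=H/(c-1)H$ the filtration induced from $H$. Then $\gr L$ is a quotient of
$R\#\k(G/\langle c\rangle)$, and equals it by a dimension count. This Hopf
algebra is coradically graded, so $L$ is a lifting of it. By induction and
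Theorem~\ref{thm:central}, $H$ has fgc.

Now suppose that $G$ acts faithfully on $W$. Since $g$ acts unipotently, we
have $g'=1$ and $G=P$. Let $N$ be the operator $w\mapsto gwg^{-1}-w$ on $W$. We
may take $x=Ny$, and then $Nx\in\k(1-g)$. Let $E$ send $y$ to $1-g$ and kill
$x$ and $1-g$, so that $NE=EN=0$. Each $h\in G$ acts unipotently, commutes with
$N$ and fixes $1-g$. Its action is determined by the image of $y$, so it has
the form $1+\eta N+bE$ with $\eta,b\in\k$. These operators commute with one
another. Hence $G$ is an abelian $p$-group, and Proposition~\ref{prop:abelian}
applies.
\end{proof}

\subsection{Cohomology of pointed Hopf algebras of dimension $p^3$}

\begin{thm}\label{thm:p3}
Every pointed Hopf algebra $H$ of dimension $p^n$ with $n\leq3$ has fgc.
\end{thm}

\begin{proof}
We use induction on $n$. By Theorem~\ref{thm:central} we may assume that $H$
has no central Hopf subalgebra other than $\k$. By \cite{FS} we may assume that
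$H$ is not cocommutative. Then the diagram $R$ is not $\k$, so $|G|$ divides
$p^2$ and $G$ is abelian.
\smallskip

\noindent\textbf{Reduction to two cases.} The Yetter--Drinfeld module $V$ has a
composition series with one-dimensional factors, on which $G$ acts trivially.
For the induced filtration, $\gr\B(V)$ is generated by $\gr V$, whose braiding
is the flip, so it maps onto $\B(\gr V)$, a truncated symmetric algebra. Thus
$\dim R\geq\dim\B(V)\geq p^{\dim V}$.

Suppose that equality holds throughout. If $\dim V=3$, then $H$ is generated by
primitive elements, hence is cocommutative. If $\dim V\leq2$, then
Proposition~\ref{prop:abelian} applies; the case $p=2$, $\theta\neq0$ is
excluded by the dimension. So assume that $\dim R>p^{\dim V}$. If $V=V_1$ is
one-dimensional, then the quiver of the basic algebra $H^*$ consists of one
loop at each vertex. Then $H^*$ is commutative, contrary to our assumption.
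This leaves two cases:
\begin{enumerate}
\item[(I)] $G=\langle g\rangle$ has order $p$, $V=V_g$ is one-dimensional, and
$\dim R=p^2$;
\item[(II)] $G=1$, $\dim V=2$, and $\dim R=p^3$.
\end{enumerate}

\noindent\textbf{A Hopf subalgebra of index $p$.} In both cases $G$ acts
trivially on $V$, hence on $R$. So $R$ is an ordinary graded Hopf algebra whose
dual is generated by primitive elements. That dual is the restricted enveloping
algebra of a graded restricted Lie algebra of dimension $\dim V+1$. Hence
$R=\B(V)\ot\k[\bar z]/(\bar z^p)$ as an algebra, with $\bar z$ of some degree
$d\geq2$, and $\gr H$ is commutative. In case (I) we have $d=p$, so $\bar z$
has $G$-degree $g^p=1$.

Let $K$ be the Hopf subalgebra generated by $H_1$. It contains $H_{d-1}$ and
has dimension $p^2$. Indeed, in case (II) it is $u(\g)$, where $\g=P_1(H)$. In
case (I) it is spanned by the $x^ig^j$ with $0\le i,j<p$, where $x\in P_g(H)$
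lifts a basis of $V$, because $x^p\in H_{p-1}$. By induction $K$ has fgc. Let
$z\in H_d\cap H^+$ lift $\bar z$. Then $1,z,\dots,z^{p-1}$ is a basis of $H$
over $K$, and
\[
\Delta(z)=z\ot1+1\ot z+\omega,\qquad\omega\in K\ot K .
\]
Since $\gr H$ is commutative, $[H_0,z]\subseteq K$ and
$[H_1,z]\subseteq H_d\subseteq K+\k G\,z$.

In case (I), write $[x,z]\in vz+K$ with $v\in\k G$. Modulo $K\ot K$ we have
$\Delta([x,z])\equiv[x,z]\ot1+g\ot[x,z]$. This gives $\Delta(v)=v\ot1=g\ot v$,
so $v=0$ and $[K,z]\subseteq K$. In case (II), we have
$[a,z]\in\alpha(a)z+K$ for $a\in\g$, where $\alpha$ is the character by which
$\g$ acts on the line $H_d/(H_d\cap K)$.

Whenever $[K,z]\subseteq K$, the Hopf subalgebra $K$ is normal. The quotient
$L=H/K^+H$ then has dimension $p$ and is generated by the primitive image of
$z$, so
\begin{equation}\label{eqn:L}
L=\k[z]/(z^p-\lambda z)\qquad\text{for some }\lambda\in\k .
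\end{equation}
If $\lambda\neq0$, then $L$ is semisimple and $H$ has fgc by
Lemma~\ref{lem:transfer}.
\smallskip

\noindent\textbf{The case where $K$ is commutative.} In case (I), the element
$gzg^{-1}-z$ is primitive. As $V_1=0$, it vanishes. Thus $g$ is central,
contrary to our assumption. In case (II), the element $[z,a]$ is primitive for
each $a\in\g$, so $K$ is normal. The operator $[z,-]$ on $\g$ is invertible,
since $H$ has no nonzero central primitive element. The adjoint action of $H$
on the commutative algebra $K$ factors through $L$, and $z$ acts by $[z,-]$.
So $\lambda\neq0$ in \eqref{eqn:L}, and $H$ has fgc.
\smallskip

\noindent\textbf{The case where $K$ is not commutative.} We claim that
\[
K=\k\langle h,e\rangle/([h,e]-e,\ h^p-h,\ e^p),\qquad
\varepsilon(h)=\varepsilon(e)=0 .
\]
In case (II), this is the restricted enveloping algebra of the nonabelian
restricted Lie algebra of dimension two. In case (I), rescale $x$ so that
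$gxg^{-1}=x+1-g$, and put $h=x$ and $e=1-g^{-1}$. Then $[h,e]=e$ and $e^p=0$,
and the $e^ih^j$ with $0\le i,j<p$ form a basis of $K$. An element that
commutes with $h$ is a polynomial $\phi(h)$ of degree less than $p$. If it also
commutes with $e$, then $\phi(h+1)=\phi(h)$, so $\phi$ is constant. Thus the
central element $h^p-h$ of $K^+$ is zero, proving the claim.

In both cases $[e,z]\in K$ and $[h,z]\in\alpha z+K$ for a scalar $\alpha$, and
$\alpha\in\mathbb F_p$ because $h^p=h$. So $za=\sigma(a)z+\delta(a)$ for
$a\in K$, where $\sigma$ is the automorphism with $\sigma(e)=e$ and
$\sigma(h)=h-\alpha$, and $\delta$ is a $\sigma$-derivation of $K$. The spaces
$F_iH=\sum_{j\leq i}Kz^j$ form a Hopf filtration. Its associated graded algebra
$A$ is the smash product of $\Lambda=\k[e,z]/(e^p,z^p)$ with the semisimple
Hopf algebra $\k[h]/(h^p-h)$. Therefore $\coh^*(A,N)$ is the direct summand of
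$h$-invariants in $\coh^*(\Lambda,N)$. The standard classes $[e^p]$ and $[z^p]$
are $h$-invariant, so $\coh^*(A,N)$ is finitely generated over them. The class
$[z^p]$ is of type (a). By Theorem~\ref{thm:filtered}, it suffices to show that
$[e^p]\in\coh^2(K,\k)$ extends to the Ore extension $U=K[z;\sigma,\delta]$,
since $U\to H$ is bijective on $F_i$ for $i<p$.

For $\beta\in\mathbb F_p$, let $\k_\beta$ be the one-dimensional $K$-module on
which $h$ acts by $\beta$. There is an exact sequence of $U$-modules
\[
0\longrightarrow U\ot_K\k_\alpha\xrightarrow{\ 1\ot1\,\mapsto\,z\ot1\ }
U\ot_K\k\longrightarrow\k\longrightarrow0 ,
\]
and hence an exact sequence
\[
\coh^2(U,\k)\xrightarrow{\ \res\ }\coh^2(K,\k)\xrightarrow{\ z^*\ }
\Ext^2_K(\k_\alpha,\k).
\]
The projective cover of $\k_\beta$ is uniserial, with factors
$\k_\beta,\k_{\beta+1},\dots,\k_{\beta+p-1}$. So the second syzygy of
$\k_\alpha$ is $\k_\alpha$, and the last term is zero if $\alpha\neq0$ and
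one-dimensional if $\alpha=0$. If $\alpha\neq0$, we are done. If $\alpha=0$,
then $K$ is normal, and we may assume that $\lambda=0$ in \eqref{eqn:L}. Under
the identification $\coh^2(K,\k)=\Ext^2_H(L,\k)$, the map $z^*$ is induced by
right multiplication by $z$ on $L$. It is a nilpotent endomorphism of a
one-dimensional space, so it is zero. Thus the restriction map is surjective,
and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPW} N.~Andruskiewitsch, I.~Angiono, J.~Pevtsova, and
S.~Witherspoon, \emph{Cohomology rings of finite-dimensional pointed Hopf
algebras over abelian groups}, Res. Math. Sci. 9 (2022); arXiv:2004.07149.

\bibitem{AJ} N.~Andruskiewitsch, D.~Jaklitsch, V.~C.~Nguyen, A.~Oswald,
J.~Plavnik, A.~V.~Shepler, and X.~Wang, \emph{On the finite generation of the
cohomology of bosonizations}, arXiv:2506.05267.

\bibitem{AN} N.~Andruskiewitsch and S.~Natale, \emph{On the finite generation
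of the cohomology of abelian extensions of Hopf algebras}, Doc. Math. (2025),
doi:10.4171/DM/1025.

\bibitem{Bergman} G.~M.~Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. 29 (1978), 178--218.

\bibitem{CLW} C.~Cibils, A.~Lauve, and S.~Witherspoon, \emph{Hopf quivers and
Nichols algebras in positive characteristic}, Proc. Amer. Math. Soc. 137
(2009), 4029--4041.

\bibitem{Cohen} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces,
$n\geq0$}, in: The Homology of Iterated Loop Spaces, Lecture Notes in Math.
533, Springer, 1976, 207--351.

\bibitem{ESW} K.~Erdmann, \O.~Solberg, and X.~Wang, \emph{The cohomology ring
of some Hopf algebras}, arXiv:1710.11558.

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc.
Math. J. 4 (2004), 627--654.

\bibitem{FS} E.~M.~Friedlander and A.~Suslin, \emph{Cohomology of finite group
schemes over a field}, Invent. Math. 127 (1997), 209--270.

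\bibitem{GS} M.~Gerstenhaber and S.~D.~Schack, \emph{Algebras, bialgebras,
quantum groups, and algebraic deformations}, Contemp. Math. 134 (1992), 51--92.

\bibitem{MPSW} M.~Mastnak, J.~Pevtsova, P.~Schauenburg, and S.~Witherspoon,
\emph{Cohomology of finite dimensional pointed Hopf algebras}, Proc. London
Math. Soc. 100 (2010), 377--404.

\bibitem{May} J.~P.~May, \emph{A general algebraic approach to Steenrod
operations}, Lecture Notes in Math. 168, Springer, 1970, 153--231.

\bibitem{MS} J.~E.~McClure and J.~H.~Smith, \emph{Multivariable cochain
operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003), 681--704.

\bibitem{Mont} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings},
CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Negron} C.~Negron, \emph{Finite generation of cohomology for Drinfeld
doubles of finite group schemes}, Selecta Math. 27 (2021); arXiv:2005.14106.

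\bibitem{NW} V.~C.~Nguyen and X.~Wang, \emph{Pointed $p^3$-dimensional Hopf
algebras in positive characteristic}, Algebra Colloq. 25 (2018);
arXiv:1609.03952.

\bibitem{NWW1} V.~C.~Nguyen, X.~Wang, and S.~Witherspoon, \emph{Finite
generation of some cohomology rings via twisted tensor product and Anick
resolutions}, J. Pure Appl. Algebra 223 (2019); arXiv:1710.07141.

\bibitem{NWW2} V.~C.~Nguyen, X.~Wang, and S.~Witherspoon, \emph{New approaches
to finite generation of cohomology rings}, J. Algebra 587 (2021);
arXiv:1911.04552.

\bibitem{Waterhouse} W.~C.~Waterhouse, \emph{Introduction to Affine Group
Schemes}, Grad. Texts in Math. 66, Springer, 1979.

\bibitem{Wilkerson} C.~Wilkerson, \emph{The cohomology algebras of finite
dimensional Hopf algebras}, Trans. Amer. Math. Soc. 264 (1981), 137--150.

\end{thebibliography}

\end{document}
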